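\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{introex}{Example}
\newtheorem{introrem}{Remark}

\def\on{\operatorname}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
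\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\ba}{\mathsf a}
\newcommand{\bb}{\mathsf b}
\newcommand{\bq}{\mathsf q}
\newcommand{\Cons}{\on{Cons}}
\newcommand{\Loc}{\on{Loc}}
\newcommand{\Fl}{\on{Fl}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\HH}{\on{HH}}
\newcommand{\Lk}{\on{Lk}}
\newcommand{\Exit}{\on{Exit}}
\newcommand{\fib}{\on{fib}}
\newcommand{\cof}{\on{cof}}
\newcommand{\id}{\on{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Modk}{\on{Mod}_k}
\newcommand{\Lin}{\on{LinCat}_k^\omega}

\title{Calabi--Yau structures on constructible sheaves\\ over homology manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact oriented $k$-homology manifold of dimension $d$, possibly with boundary, with a topological conical stratification. We construct a relative left $d$-Calabi--Yau structure on the $\infty$-category of constructible sheaves on $X$, a cubical refinement of it, and Lagrangian structures on the moduli of constructible and perverse sheaves. The boundary is given in all depths by maps from chains of exit paths to Waldhausen's $S_\bullet$-construction. This removes the smoothness and manifold hypotheses from a theorem of Christ--Lampetti. When the strata are manifolds we prove the converse: these structures exist only if $X$ is an orientable homology manifold.
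\end{abstract}

\tableofcontents

\section{Introduction}

A relative left Calabi--Yau structure on a functor, in the sense of Brav--Dyckerhoff \cite{BD19}, is a non-commutative form of Poincar\'e--Lefschetz duality. On moduli of objects it yields a shifted Lagrangian morphism \cite{PTVV13,BD21}. The basic example is the functor $\Loc(\partial X)\to\Loc(X)$ between local systems on a compact oriented manifold and on its boundary.

Christ--Lampetti \cite[Theorem 1]{CL26} extended this example to the $\infty$-category $\Cons_P(X)$ of constructible sheaves, for a conically smooth stratification $P$ of a compact oriented manifold. They glue a Calabi--Yau cube with tip $\Cons_P(X)$ from tubular neighborhoods of the strata. The domain of the resulting Calabi--Yau functor is a colimit, which they make explicit for closed manifolds in depth one. They also remark that a suitable notion of orientation seems to be missing for non-manifolds. On real analytic manifolds, Kuo--Li \cite{KL24} obtain a Calabi--Yau functor whose domain consists of microsheaves, following earlier work of Shende--Takeda \cite{ST16}. All these constructions use a smooth structure.

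In this paper we show that the correct hypothesis is homological, and we give a formula for the domain. Fix a field $k$. Let $K_m(X)$ be the space of chains $x_0\to\dots\to x_m$ of exit paths, each of which leaves its stratum. Let $S_m(\Modk)$ be the $m$-th term of Waldhausen's construction. Its objects are the diagrams $(M_{ij})_{0\le i\le j\le m}$ of complexes with $M_{ii}=0$ in which all $M_{ij}\to M_{il}\to M_{jl}$ are cofiber sequences. We define the $\infty$-category of \emph{flags} on $(X,P)$ as that of semi-simplicial maps:
\begin{equation}\label{eq:flags}
\Fl_P(X)\coloneqq\int_{[m]\in\Delta_{\rm inj}}\Fun\big(K_m(X),S_m(\Modk)\big)\,.
\end{equation}
Thus a flag assigns a complex to each exit path and a cofiber sequence to each composable pair, coherently. A constructible sheaf $F$ determines the flag $(x\to y)\mapsto\fib(F_x\to F_y)$. Together with restriction to $\partial X$, this gives a functor
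\begin{equation}\label{eq:boundary}
\Cons_P(X)\longrightarrow\partial\!\Cons_P(X)\coloneqq\Fl_P(X)\times_{\Fl_P(\partial X)}\Cons_P(\partial X)\,.
\end{equation}
Replacing $\Modk$ in \eqref{eq:flags} by the stack of perfect complexes defines a derived stack $\mathbf{Fl}_P(X)$.

We work with \emph{compact conical spaces with boundary}, see Definition \ref{def:conical}. The stratification is only required to be topologically conical, and sheaves are taken on the interior $X^\circ$. We call $X$ an \emph{oriented $k$-homology manifold of dimension $d$} if we are given an equivalence $k[d]\simeq\omega_{X^\circ}$ with the dualizing sheaf.

\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:lagrangian}]\label{intro:1}
Let $(X,P)$ be a compact conical space with boundary which is an oriented $k$-homology manifold of dimension $d$.
\begin{enumerate}[(i)]
\item The left adjoint $\partial\!\Cons_P(X)\to\Cons_P(X)$ of \eqref{eq:boundary} is a functor between $\infty$-categories of finite type, and it carries a relative left $d$-Calabi--Yau structure. The functor and the structure depend only on $\Exit(\partial X)\to\Exit(X)$ and the fundamental class.
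\item Each conservative functor $\Exit(X)\to[n]$ refines this to a cubical left $d$-Calabi--Yau structure on an $(n+1)$-cube with tip $\Cons_P(X)$.
\item If $\on{char}k=0$, the morphism of locally geometric derived stacks
\[
\mathbf{Cons}_P(X)\longrightarrow\mathbf{Fl}_P(X)\times_{\mathbf{Fl}_P(\partial X)}\mathbf{Cons}_P(\partial X)
\]
is $(2-d)$-shifted Lagrangian. So is its restriction to ${}^{\mathfrak p}\mathbf{Perv}_P(X)$, for every $\mathfrak p\colon P\to\mathbb Z$.
\end{enumerate}
\end{introthm}

As in \cite{CL26}, a $(2-d)$-shifted Lagrangian morphism has a $(3-d)$-shifted symplectic target.

\begin{introcor}[Corollary \ref{cor:lagrangian}]
In the situation of Theorem \ref{intro:1}.(iii), the stacks of constructible and of perverse sheaves for $P$, and for every coarsening of $P$, are $(2-d)$-shifted Poisson.
\end{introcor}

Our second result says that the hypothesis on $X$ cannot be weakened.

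\begin{introthm}[Theorem \ref{thm:converse}, Proposition \ref{prop:converse_stacks}]\label{intro:2}
Let $(X,P)$ be a compact conical space with boundary such that the strata of $X^\circ$ are topological manifolds. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is an orientable $k$-homology manifold of dimension $d$.
\item The functor $\partial\!\Cons_P(X)\to\Cons_P(X)$ admits a relative left $d$-Calabi--Yau structure.
\end{enumerate}
If $\partial X=\emptyset$, they are also equivalent to (c), and in characteristic zero to (d).
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item Some functor $\A\to\Cons_P(X)$ whose right adjoint kills the constant sheaf admits a relative left $d$-Calabi--Yau structure.
\item The morphism $\mathbf{Cons}_P(X)\to\mathbf{Fl}_P(X)$ admits a $(2-d)$-shifted Lagrangian structure, for some symplectic structure on the target.
\end{enumerate}
\end{introthm}

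The condition on the right adjoint in (c) holds whenever the cofiber of the functor is the localization $\Loc(X)$. Some condition of this kind is needed, since zero sections of shifted cotangent stacks are always Lagrangian \cite{Cal19}.

\begin{introex}
If $\partial X=\emptyset$ and $P=\{0<1\}$, then $\Fl_P(X)$ consists of the local systems on the homotopy link. For a smooth submanifold, this is the domain found in \cite{CL26}. For the Kummer surface $X=T^4/\{\pm1\}$, stratified by its singular points, we get a functor $\Loc(\mathbb{RP}^3)^{\times16}\to\Cons_P(X)$. It admits a relative left $4$-Calabi--Yau structure if and only if $\on{char}k\neq2$.
\end{introex}

\begin{introex}
Let $X$ be a rationally smooth quasi-projective complex variety of pure dimension $m$, for instance one with quotient singularities. Every algebraic stratification has a Whitney refinement, for which $X$ is the interior of a compact conical space with boundary by Thom's isotopy lemma. In characteristic zero, the stacks of perverse sheaves on $X$ are therefore $(2-2m)$-shifted Poisson.
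\end{introex}

\begin{introrem}
The spaces in \cite[Theorem 1]{CL26} satisfy the hypotheses of Theorem \ref{intro:1}, and in depth $n$ one can use the functor $n-\on{codim}$ in part (ii). Our cube is modeled on theirs but constructed independently. We do not prove that the two cubes are equivalent, and we do not compare $\Fl_P(X)$ with microsheaves.
\end{introrem}

One might expect that Poincar\'e duality for the $\infty$-category $\Exit(X)$ is all that is needed. This is false: Example \ref{ex:counter} is a poset with six elements which satisfies Poincar\'e duality, but for which (c) fails. Our proof uses one more condition, on the links.

The proof glues the derived categories of quivers of type $A$ over the semi-simplicial space $K_\bullet(X)$. For triangulated surfaces, such a gluing is due to Dyckerhoff--Kapranov \cite{DK18} and Nadler \cite{Nad15}, and Calabi--Yau structures on it to Brav--Dyckerhoff \cite{BD19}. The passage from local to global non-degeneracy follows the pattern of Ranicki's chain duality and assembly \cite{Ran92}. We formulate Poincar\'e duality for $\infty$-categories as Bianchi--Hilman--Kirstein--Kremer do \cite{BHKK25}, and our finiteness argument adapts one of Volpe \cite{Vol24}. Theorem \ref{intro:2} is a categorical relative of McCrory's characterization of homology manifolds by a local form of Poincar\'e duality \cite{McC77}, which Rivera--Takeda have used in string topology \cite{RT25}.

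\subsection*{Organization of the paper}

Section \ref{sec:algebra} attaches Calabi--Yau cubes to semi-simplicial spaces with Poincar\'e duality. Section \ref{sec:sheaves} shows that the chains of exit paths in a homology manifold form such a space, and proves the categorical parts of both theorems. Section \ref{sec:moduli} treats the moduli stacks.

\section{Calabi--Yau cubes from semi-simplicial spaces}\label{sec:algebra}

In Section \ref{subsec:pairings} we express the Calabi--Yau condition through pairings of bimodules. Sections \ref{subsec:duality} and \ref{subsec:gluing} reduce their non-degeneracy to a condition on each simplex. We check this condition for the Waldhausen construction in Section \ref{subsec:waldhausen} and for its cubical refinement in Section \ref{subsec:cube}.

\subsection{Bimodules and Calabi--Yau structures}\label{subsec:pairings}

We write $\Lin$ for the $\infty$-category of compactly generated $k$-linear stable $\infty$-categories and $k$-linear functors preserving colimits and compact objects. The right adjoint of such a functor $f$ is denoted by $f^R$. Colimits in $\Lin$ are computed as limits along the right adjoints. The compact objects of $\Lin$ are said to be of finite type, and they are smooth \cite{TV07}. The symbol $\Hom$ denotes the mapping complex.

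For $\cT\in\Lin$, let $\End(\cT)$ be the $\infty$-category of $k$-linear colimit preserving endofunctors, that is, of bimodules. We put $\langle\Phi,\Psi\rangle=\on{Tr}(\Phi\circ\Psi)$, so that $\HH(\cT)=\langle\id,\id\rangle$. A compact bimodule $\Phi$ has a compact dual $\Phi^\vee$ with $\Hom(\Phi^\vee,\Psi)\simeq\langle\Phi,\Psi\rangle$. If $\cT$ is smooth, then $\id^\vee=\id^!$ is the inverse dualizing bimodule. A class $k[m]\to\langle\Phi,\Psi\rangle$ is \emph{non-degenerate} if $\Phi^\vee[m]\to\Psi$ is an equivalence.

\begin{recollection}\label{rec:bimodules}
We use the following standard facts, see \cite{BD19,BD21}.
\begin{enumerate}[(1)]
\item A functor $g\colon\cT\to\cT'$ in $\Lin$ induces the functor $\Phi\mapsto g\Phi g^R$ on bimodules. This \emph{induction} preserves colimits, compact objects, their duals, and non-degenerate classes. It is conservative if $g$ is fully faithful, since then $g^Rg\simeq\id$.
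\item For $f\colon\A\to\cT$, put $N(\A)=ff^R\in\End(\cT)$. Induction gives a map $\HH(\A)\to\langle N(\A),N(\A)\rangle$, natural in $\A\in(\Lin)_{/\cT}$ and compatible with changing $\cT$. For dg models one has $N(A)=T\otimes^{\mathbb L}_AT$, and the bar construction makes this naturality strict.
\item The functor $N\colon(\Lin)_{/\cT}\to\End(\cT)$ preserves colimits. Indeed, if $\A=\colim\A_i$, then
\[\Hom(N(\A)x,y)\simeq\Hom(f^Rx,f^Ry)\simeq\lim\nolimits_i\Hom(N(\A_i)x,y)\,.\]
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:two_of_three}
Let $\D_0\subset\D$ be stable $k$-linear $\infty$-categories, let $D\colon\D_0^{\op}\to\D$ be exact and $k$-linear, and put $\beta(x,y)=\Hom(Dx,y)$. Let $\ba\to\bb\to\bq$ be a cofiber sequence in $\D_0$. The images of a class $k[m]\to\cof(\beta(\ba,\ba)\to\beta(\bb,\bb))$ in $\beta(\bq,\bb)$, $\beta(\bb,\bq)$ and $\beta(\ba,\ba)[1]$ are maps
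\[
D\bq[m]\to\bb\,,\qquad D\bb[m]\to\bq\,,\qquad D\ba[m]\to\ba[1]\,.
\]
If two of them are equivalences, so is the third.
\end{lemma}

\begin{proof}
The complex of morphisms of cofiber sequences from $D\bq\to D\bb\to D\ba$ to $\bb\to\bq\to\ba[1]$ is
\[
\beta(\bb,\bq)\times_{\beta(\bb,\ba)[1]}\beta(\ba,\ba)[1]\simeq\fib\big(\beta(\ba,\ba)[1]\to\beta(\bb,\bb)[1]\big)\,.
\]
The class thus defines such a morphism, and up to sign the three maps are its components.
\end{proof}

\begin{recollection}\label{rec:CY}
Let $f\colon\A\to\B$ be a functor between smooth objects of $\Lin$, and put $\bq=\cof(ff^R\to\id)$. A class of degree $m$ in the relative negative cyclic homology $\HH^{S^1}(\B,\A)$ gives a class as in Lemma \ref{lem:two_of_three}, with $D=(-)^\vee$. It is a \emph{relative left $m$-Calabi--Yau structure} if the three maps are equivalences and its boundary is non-degenerate in $\HH(\A)$. By the lemma, this amounts to two conditions:
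\begin{enumerate}[(1)]
\item the boundary of the class is non-degenerate in $\HH(\A)$;
\item the image of the class in $\langle\bq,\id\rangle$ is non-degenerate.
\end{enumerate}
In this case there is a cofiber sequence
\begin{equation}\label{eq:CY_sequence}
ff^R\longrightarrow\id\longrightarrow\id^![m]\,.
\end{equation}
Two relative left $m$-Calabi--Yau structures on $\A_1\leftarrow\A_0\to\A_2$ with opposite boundaries glue to a left $m$-Calabi--Yau structure on the pushout \cite[Theorem 6.2]{BD19}.

A \emph{cubical left $m$-Calabi--Yau structure} on a cube $\C_\ast$ \cite{CDW23,CL26} is a class of degree $m$ in the total cofiber of $\HH^{S^1}(\C_\ast)$ with the following property. For each vertex $v$ at distance $r$ from the tip, the connecting maps send it to a relative left $(m-r)$-Calabi--Yau structure on $\colim_{w<v}\C_w\to\C_v$.
\end{recollection}

\subsection{Poincar\'e duality for semi-simplicial spaces}\label{subsec:duality}

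A semi-simplicial space $K$ is a presheaf of spaces on $\Delta_{\rm inj}$. We write $J(K)$ for its $\infty$-category of simplices and $|K|$ for its realization. We regard a simplex $\sigma\in J(K)$ also as a finite totally ordered set. The slice $J(K)_{/\sigma}$ is the poset of non-empty subsets $\tau\subset\sigma$.

We call $K$ \emph{finitely dominated} if each $K_m$ is a compact object in spaces and $K_m=\emptyset$ for $m\gg0$. By the skeletal filtration, $K$ is then a retract of a finite colimit of representables. Hence colimits over $J(K)$ preserve compact objects, and limits over $J(K)^{\op}$ in $\Modk$ commute with colimits. A \emph{pair} $(K,\partial K)$ is any map $\partial K\to K$ of finitely dominated semi-simplicial spaces.

\begin{notation}
For a diagram $F$ on $J(K)$, we write $F(K)$ for its colimit and $F(\partial K)$ for the colimit of its restriction to $J(\partial K)$. In the stable case, $F(K,\partial K)$ is the cofiber of $F(\partial K)\to F(K)$. For a diagram $G$ on $J(K)^{\op}$ with values in $\Modk$ or $\End(\cT)$, we put
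\[
\Gamma(K,\partial K;G)=\fib\Big(\lim_{J(K)^{\op}}G\to\lim_{J(\partial K)^{\op}}G\Big)\,,\qquad VG(\sigma)=\colim_{\tau\in(J(K)_{/\sigma})^{\op}}G(\tau)\,.
\]
Then $VG$ is a diagram on $J(K)$. Its value $VG(\sigma)$ is the cellular chain complex of $\sigma$ with coefficients in $G$. Equivalently, $VG(\sigma)[1]$ is the total cofiber of the cube $\tau\mapsto G(\tau)$, with $G(\emptyset)=0$.
\end{notation}

\begin{lemma}\label{lem:V}
There are natural equivalences
\[\Hom(VG,F)\simeq\lim_{\sigma\in J(K)}\Hom(G(\sigma),F(\sigma))\qquad\text{and}\qquad VG(K)\simeq\colim G\,.\]
\end{lemma}

\begin{proof}
Let $J=J(K)$, and let $W$ be the left Kan extension of the point along the diagonal $J\to J\times J$. Then $W(-,\sigma)$ is the left Kan extension of the point along $J_{/\sigma}\to J$, so $VG(\sigma)\simeq\int^\tau W(\tau,\sigma)\otimes G(\tau)$. Hence $\Hom(VG,F)$ is the $W$-weighted limit of $(\tau,\sigma)\mapsto\Hom(G(\tau),F(\sigma))$, which is the limit over the diagonal. The second equivalence follows from $\colim_\sigma W(\tau,\sigma)\simeq\ast$.
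\end{proof}

\begin{definition}\label{def:poincare}
A pair $(K,\partial K)$ is \emph{Poincar\'e of dimension $d$} if there exist equivalences of $k$-linear functors
\[
\Gamma(K,\partial K;-)[d]\simeq\colim_{J(K)^{\op}}\qquad\text{and}\qquad\Gamma(\partial K,\emptyset;-)[d-1]\simeq\colim_{J(\partial K)^{\op}}
\]
on $\Modk$-valued diagrams. A \emph{fundamental class} is a class $[K]\in H_d(|K|,|\partial K|;k)$ which is non-zero on each component of $|K|$, and whose boundary is non-zero on each component of $|\partial K|$.
\end{definition}

In this case $(\partial K,\emptyset)$ is Poincar\'e of dimension $d-1$, with fundamental class $\partial[K]$. Given a map $\eta\colon k\to F[r]$ of diagrams $J(K)\to\Modk$, we write $\eta\cap[K]\colon k[d-r]\to F(K,\partial K)$ for the image of $[K]$.

\begin{proposition}\label{prop:local_global}
Let $(K,\partial K)$ be a Poincar\'e pair with fundamental class. Let $\Phi,\Psi\colon J(K)\to\End(\cT)$ have compact values, and let $\eta\colon k\to\langle\Phi,\Psi\rangle[r]$ be a map of diagrams. Suppose that the corresponding map $\hat\eta\colon V(\Phi^\vee)\to\Psi[r]$ is an equivalence. Then the image of $\eta\cap[K]$ in $\langle\Phi(K,\partial K),\Psi(K)\rangle$ is non-degenerate.
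\end{proposition}

\begin{proof}
Let $G$ be any diagram on $J(K)^{\op}$, and put $M=\Gamma(K,\partial K;G)$. The tautological map from the constant diagram $M$ to $G$ has a null-homotopy over $\partial K$. As $V$ fixes constant diagrams, we obtain a map $M\to VG$ with a null-homotopy over $\partial K$. Taking colimits and evaluating on $[K]$ gives the cap product
\[
\kappa\colon\Gamma(K,\partial K;G)[d]\longrightarrow VG(K)\simeq\colim G\,.
\]

We claim that $\kappa$ is an equivalence. For $\Modk$-valued diagrams, Definition \ref{def:poincare} identifies $\kappa$ with a $k$-linear endomorphism of the functor $\colim$. Up to homotopy these form $H^0(|K|;k)$, so $\kappa$ is a scalar on each component. For $G=k$, the induced map $H^d(|K|,|\partial K|)\to H_0(|K|)$ is componentwise evaluation on $[K]$. Hence the scalars are non-zero. The claim for $\End(\cT)$ follows, because the evaluations of bimodules at pairs of compact objects are jointly conservative and preserve limits and colimits.

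Now take $G=\Phi^\vee$, so that $M\simeq\Phi(K,\partial K)^\vee$. The map $\langle\Phi(\sigma),\Psi(\sigma)\rangle\to\langle\Phi(K,\partial K),\Psi(K)\rangle$ is composition with $M\to G(\sigma)$ and $\Psi(\sigma)\to\Psi(K)$. The class in question is therefore obtained by taking the colimit of $M\to VG\xrightarrow{\hat\eta}\Psi[r]$ and evaluating on $[K]$. It is thus the equivalence $\hat\eta(K)\circ\kappa$.
\end{proof}

\subsection{Gluing over a Poincar\'e pair}\label{subsec:gluing}

Let $\A\to\B$ be a map of diagrams $J(K)\to\Lin$ whose values are fully faithful functors between $\infty$-categories of finite type. For $\sigma\in J(K)$, taking $\cT=\B(\sigma)$ gives a cofiber sequence
\[
\ba(\tau)=N(\A(\tau))\longrightarrow\bb(\tau)=N(\B(\tau))\longrightarrow\bq(\tau)
\]
of diagrams of compact bimodules, indexed by the faces $\tau\subset\sigma$. We use the same letters for other choices of $\cT$.

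\begin{definition}\label{def:local_CY}
A \emph{local Calabi--Yau structure of degree $r$} on $\A\to\B$ is a map of diagrams $\eta\colon k\to\HH^{S^1}(\B,\A)[r]$ such that, for every $\sigma$, the maps
\begin{equation}\label{eq:local_maps}
V(\bq^\vee)(\sigma)\to\bb(\sigma)[r]\qquad\text{and}\qquad V(\bb^\vee)(\sigma)\to\bq(\sigma)[r]
\end{equation}
are equivalences in $\End(\B(\sigma))$. These maps are given by the images of $\eta$ in $\langle\bq,\bb\rangle[r]$ and $\langle\bb,\bq\rangle[r]$.
\end{definition}

\begin{theorem}\label{thm:gluing}
Let $(K,\partial K)$ be a Poincar\'e pair of dimension $d$ with fundamental class, and let $\eta$ be a local Calabi--Yau structure of degree $r$. Then the image of $\eta\cap[K]$ is a cubical left $(d-r)$-Calabi--Yau structure on the square of $\infty$-categories of finite type
\[
\begin{tikzcd}[sep=small]
\A(\partial K)\arrow[r]\arrow[d]&\B(\partial K)\arrow[d]\\
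\A(K)\arrow[r]&\B(K)\,.
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
The entries are of finite type since $K$ and $\partial K$ are finitely dominated. The total class is obtained from $\eta\cap[K]$ by the assembly maps $\colim\HH^{S^1}\to\HH^{S^1}\colim$. By Recollection \ref{rec:bimodules}.(2) and (3), the pairings that it induces are the ones considered in Proposition \ref{prop:local_global}.

The boundary of $\eta$ gives a map $V(\ba^\vee)(\sigma)\to\ba(\sigma)[r+1]$. It is an equivalence in $\End(\B(\sigma))$ by Lemma \ref{lem:two_of_three}, applied with $D=V((-)^\vee)$. Since $\A(\sigma)\to\B(\sigma)$ is fully faithful, it is already an equivalence in $\End(\A(\sigma))$. This map and the maps \eqref{eq:local_maps} remain equivalences after induction to any $\cT$. Proposition \ref{prop:local_global} therefore gives non-degenerate pairings
\begin{enumerate}[(1)]
\item between $\ba(\partial K)=\id$ and itself, for $\cT=\A(\partial K)$;
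\item between $\ba(K,\partial K)$ and $\ba(K)=\id$, for $\cT=\A(K)$;
\item between $\bq(\partial K)$ and $\bb(\partial K)=\id$, for $\cT=\B(\partial K)$;
\item between $\bq(K,\partial K)$ and $\bb(K)=\id$, for $\cT=\B(K)$.
\end{enumerate}
We now apply Recollection \ref{rec:CY}. By (1), $\A(\partial K)$ is Calabi--Yau. By (2) and (3), both functors out of it are relative Calabi--Yau. Their pushout $\A'$ is thus Calabi--Yau. Finally, $\cof(N(\A')\to\id_{\B(K)})\simeq\bq(K,\partial K)$, so $\A'\to\B(K)$ is relative Calabi--Yau by (4).
\end{proof}

\subsection{The Waldhausen construction}\label{subsec:waldhausen}

\begin{construction}\label{con:waldhausen}
For a non-empty finite totally ordered set $\sigma$, put
\[
B(\sigma)=\Fun(\sigma,\Modk)\,,\qquad A(\sigma)=\{F\in B(\sigma)\mid F(\max\sigma)=0\}\,.
\]
Both are of finite type. They are functorial in $\sigma$ by left Kan extension, since $A(\sigma)$ is the kernel of $\colim\colon B(\sigma)\to\Modk$. The inclusion $A(\sigma)\subset B(\sigma)$ has the right adjoint $F\mapsto\fib(F\to F(\max\sigma))$. The assignment $M_{ij}=\fib(F(i)\to F(j))$ identifies $A([m])$ with $S_m(\Modk)$, and the right adjoints of the transition functors with the face maps.

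By additivity, $\colim$ induces a natural equivalence $\HH^{S^1}(B(\sigma),A(\sigma))\simeq\HH^{S^1}(\Modk)$. The unit of the right hand side defines a map of diagrams
\[\eta\colon k\longrightarrow\HH^{S^1}(B,A)\,.\]
\end{construction}

\begin{notation}\label{not:E}
For elements $i,j$ of a finite poset, let $h_j$ be the functor to $\Modk$ which corepresents evaluation at $j$, and let $E_{ij}$ be the endofunctor $F\mapsto F(i)\otimes h_j$. Then $\Hom(E_{ij},\Phi)\simeq\Phi(h_i)(j)$ and $E_{ij}^\vee\simeq E_{ji}$. The normalized bar resolution writes $\id$ as the colimit of the $E_{\min\tau,\max\tau}$ over the non-empty chains $\tau$, ordered by reverse inclusion.
\end{notation}

\begin{proposition}\label{prop:waldhausen}
The map $\eta$ is a local Calabi--Yau structure of degree $0$ on $A\to B$.
\end{proposition}

\begin{proof}
Fix $\sigma$. The formula for the right adjoint gives $\bq(\tau)\simeq E_{\max\tau,\min\tau}$, with the evident transition maps. Both $\bq(\sigma)$ and $\bb(\sigma)=\id$ have endomorphism complex $k$.

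Induction along $\colim\colon B(\sigma)\to\Modk$ sends $\ba$ to $0$, sends $\bb$ and $\bq$ to the constant diagram $k$, and sends $\eta$ to $1$. It thus takes both maps \eqref{eq:local_maps} to the identity of $k$, so they are non-zero. Hence it suffices to show that the source of each map is abstractly equivalent to its target.

For the first map this is the bar resolution, as $\bq^\vee(\tau)\simeq E_{\min\tau,\max\tau}$. Applying this to all faces of $\sigma$, we see that $V(\bq^\vee)\to\bb$ is an equivalence of diagrams. Dualizing gives $\bb^\vee(\tau)\simeq\lim_{\rho\subset\tau}\bq(\rho)$, naturally in $\tau$.

For the second map it now suffices to show that $\colim_{\tau\subset\sigma}\lim_{\rho\subset\tau}F(\rho)\simeq F(\sigma)$ for every diagram $F$. We filter $F$ by diagrams supported on a single face $\rho$. The contribution of $\rho$ is the tensor product of $F(\rho)[-\dim\rho]$ with the cellular chain complex spanned by the faces containing $\rho$. It is zero for $\rho\ne\sigma$, and it is $F(\sigma)$ for $\rho=\sigma$.
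\end{proof}

\subsection{The cubical refinement}\label{subsec:cube}

Suppose that we are given a map $K\to\Delta^n$ of semi-simplicial spaces. It identifies the vertex set of each simplex with a subset of $[n]=\{0,\dots,n\}$.

\begin{construction}\label{con:cube}
For $S\subset[n]$, define a full subcategory of $B(\sigma)$ by
\[
\C_S(\sigma)=\begin{cases}B(\sigma)&S=\emptyset\,,\\ A(\sigma_{\ge\max S})&\emptyset\neq S\subset\sigma\,,\\0&S\not\subset\sigma\,.\end{cases}
\]
It increases with $\sigma$ and decreases with $S$. It vanishes if $n\in S$, so we regard $\C_\ast$ as an $n$-cube of diagrams on $J(K)$, with tip $B$. We put $\partial\C_S=\colim_{S'\supsetneq S}\C_{S'}$.

Suppose that $S\subsetneq\sigma$ and let $R=\sigma\setminus S$. Then $\partial\C_S(\sigma)$ is the colimit of $T\mapsto\C_{S\cup T}(\sigma)$ over the non-empty subsets $T\subset R$. This diagram factors through $T\mapsto\max T\in R^{\op}$. The latter functor is a localization, and hence cofinal, because it has a fully faithful adjoint. Therefore
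\begin{equation}\label{eq:punctured}
\partial\C_S(\sigma)\simeq\C_{S\cup\{\min R\}}(\sigma)\,.
\end{equation}
In all other cases $\partial\C_S(\sigma)=0$. The same argument shows that $\HH$ and $\HH^{S^1}$ preserve these colimits.

In particular $\partial\C_\emptyset\simeq A$, and $\eta$ is a total negative cyclic homology class of $\C_\ast$. The connecting maps send it to classes
\[\eta_S\colon k\longrightarrow\HH^{S^1}(\C_S,\partial\C_S)[\,|S|\,]\,.\]
\end{construction}

\begin{proposition}\label{prop:cube_local}
The map $\eta_S$ is a local Calabi--Yau structure of degree $r=|S|$ on $\partial\C_S\to\C_S$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:waldhausen}, we may assume $S\neq\emptyset$. Let $s=\max S$ and write $\rho_+=\rho_{>s}$. For $\rho\supset S$ there is a natural equivalence $B(\rho_+)\simeq\C_S(\rho)$, where $B(\emptyset)=0$. It is the mutation $F\mapsto\fib(F\to\colim F\otimes h_s)$ between the two orthogonals of $h_s$ in $B(\rho_{\ge s})$, and it is the identity on $A(\rho_+)$. By \eqref{eq:punctured}, the subcategory $\partial\C_S(\rho)$ is $A(\rho_+)$ if $\rho=S\cup\rho_+$, and all of $\C_S(\rho)$ otherwise.

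Fix $\sigma\supset S$ with $\sigma_+\ne\emptyset$; for other $\sigma$ there is nothing to prove. Write $\bb_S,\bq_S$ for the diagrams of $B(\sigma_+)$-bimodules attached to $\partial\C_S\to\C_S$, and $\bb,\bq$ for those attached to $A\to B$. Then
\[
\bb_S(\rho)=\bb(\rho_+)\ \text{ if }\rho\supset S\,,\qquad\bq_S(\rho)=\bq(\rho_+)\ \text{ if }\rho=S\cup\rho_+\,,
\]
and all other values are zero. Computing $V$ as a total cofiber and using Proposition \ref{prop:waldhausen}, we find
\[V(\bq_S^\vee)(\sigma)\simeq V(\bq^\vee)(\sigma_+)[r]\simeq\bb_S(\sigma)[r]\,.\]
If $\sigma=S\cup\sigma_+$, we likewise find $V(\bb_S^\vee)(\sigma)\simeq V(\bb^\vee)(\sigma_+)[r]\simeq\bq_S(\sigma)[r]$. Otherwise the source and target of the second map in \eqref{eq:local_maps} both vanish, since the cube $\bb_S$ is constant in the direction of any vertex outside $S\cup\sigma_+$.

Each of the remaining maps is thus a scalar, and we must show that it is non-zero. Choose $t\in\sigma_+$. After induction along $B(\sigma_+)\to\Modk$, the above formulas show that source and target send the inclusion $S\cup\{t\}\subset\sigma$ to equivalences. We may therefore assume that $\sigma=S\cup\{t\}$. On the faces of $\sigma$, the diagram $\partial\C_S$ is then zero, and $\C_S$ is supported on $\sigma$ with value $\Modk$. By Lemma \ref{lem:V}, both maps are given by the class of $\eta_S$ in $\lim_{\rho\subset\sigma}\HH(\C_S(\rho))[r]\simeq k$.

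The class $\eta$ is non-zero in the total cofiber of the cube $S'\mapsto\lim_{\rho\subset\sigma}\HH(\C_{S'}(\rho))$. It suffices to show that this cube vanishes at all $S'\neq S$. For $\emptyset\ne T\subset\sigma$, let $k_T$ be the diagram with value $k$ on the faces containing $T$ and zero elsewhere. Its limit vanishes unless $T=\sigma$. Since $\HH(B(\rho))\simeq\bigoplus_{i\in\rho}k$ naturally in $\rho$, we have for $S'\subset\sigma$
\[
\HH(\C_{S'})\simeq\bigoplus_{i\in\sigma,\ i>\max S'}k_{S'\cup\{i\}}\,,
\]
where $\max\emptyset=-1$. The equality $S'\cup\{i\}=\sigma$ forces $S'=S$, as required.
\end{proof}

\begin{theorem}\label{thm:semisimplicial}
Let $(K,\partial K)$ be a Poincar\'e pair of dimension $d$ with fundamental class. Then $\eta\cap[K]$ defines a relative left $d$-Calabi--Yau structure on the functor between $\infty$-categories of finite type
\[
A(K)\amalg_{A(\partial K)}B(\partial K)\longrightarrow B(K)\,.
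\]
Given a map $K\to\Delta^n$, it is induced by a cubical left $d$-Calabi--Yau structure on the $(n+1)$-cube $[\C_\ast(\partial K)\to\C_\ast(K)]$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:waldhausen} and Theorem \ref{thm:gluing}. By Construction \ref{con:cube}, $\eta\cap[K]$ also defines a total class for the cube. The functors attached to the vertices $\C_S(\partial K)$ and $\C_S(K)$ are
\[
\partial\C_S(\partial K)\to\C_S(\partial K)\qquad\text{and}\qquad\partial\C_S(K)\amalg_{\partial\C_S(\partial K)}\C_S(\partial K)\to\C_S(K)\,.
\]
Assembly commutes with connecting maps, so the induced classes are $\pm\eta_S\cap\partial[K]$ and $\pm\eta_S\cap[K]$. They are relative Calabi--Yau structures by Proposition \ref{prop:cube_local} and Theorem \ref{thm:gluing}.
\end{proof}

\section{Calabi--Yau structures on categories of constructible sheaves}\label{sec:sheaves}

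Section \ref{subsec:chains} gives a criterion for the chains in an $\infty$-category to form a Poincar\'e pair. We verify it for homology manifolds in Section \ref{subsec:conical} and deduce the existence theorem in Section \ref{subsec:main}. Section \ref{subsec:converse} contains the converse and the counterexample.

\subsection{Chains in layered \texorpdfstring{$\infty$}{infinity}-categories}\label{subsec:chains}

We call an $\infty$-category $\X$ \emph{layered} if it admits a conservative functor to a finite poset. Let $K(\X)$ be the semi-simplicial space whose $m$-simplices are the conservative functors $[m]\to\X$, and put $I(\X)=J(K(\X))^{\op}$. The \emph{link} $\Lk(x)\subset\X_{x/}$ of an object $x$ is the full subcategory of non-invertible arrows.

\begin{lemma}\label{lem:chains}
Let $\X$ be layered.
\begin{enumerate}[(1)]
\item We have $\colim_{\sigma\in J(K(\X))}\sigma\simeq\X$. Hence $B(K(\X))\simeq\Fun(\X,\Modk)$.
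\item The first vertex functor $\pi\colon I(\X)\to\X$ is the localization at the arrows from each simplex to its first vertex.
\item For a left fibration $\cU\to\X$, we have $I(\cU)\simeq I(\X)\times_\X\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every functor $[m]\to\X$ factors uniquely as a surjection in $\Delta$ followed by a conservative functor. The inclusion $J(K(\X))\subset\Delta_{/\X}$ thus has a left adjoint and is cofinal. Part (1) follows from the density of $\Delta$ in $\on{Cat}_\infty$.

Any $\infty$-category is the colimit of its slices, so $I(\X)\simeq\colim_\sigma I(\sigma)$. The functor $\pi$ is the colimit of the functors $\min\colon I(\sigma)\to\sigma$. These have fully faithful adjoints and are localizations at the stated arrows, which proves (2). For (3), note that lifting a chain along a left fibration amounts to lifting its first vertex.
\end{proof}

Following \cite{Vol24}, we call an $\infty$-category \emph{cofinally compact} if limits of spaces indexed by it commute with filtered colimits.

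\begin{lemma}\label{lem:finiteness}
If a layered $\infty$-category $\X$ and all its links are cofinally compact, then $K(\X)$ and all $K(\Lk(x))$ are finitely dominated.
\end{lemma}

\begin{proof}
Let $\X\to P$ be conservative, let $\iota\colon\X_p\to\X$ be a fiber, and let $G$ be a diagram of spaces on $\X_p$. The value of $\iota_\ast G$ at $x$ is $G(x)$ if $x\in\X_p$, and $\lim_{\Lk(x)}\iota_\ast G$ otherwise. By descending induction on $P$, the functor $\iota_\ast$ preserves filtered colimits. Hence so does $\lim_{\X_p}=\lim_\X\circ\,\iota_\ast$. The terminal space over $\X_p$ is thus compact, so $\X_p$ is a retract of a finite space.

The links of $\Lk(x)$ are links of $\X$, so the same argument applies to $\Lk(x)$. Thus $\X^\simeq$ and all $\Lk(x)^\simeq$ are compact. The map $K(\X)_{m+1}\to K(\X)_m$ which forgets the last vertex has fibers of the form $\Lk(x)^\simeq$. By induction all $K(\X)_m$ are compact, and they are empty for $m\ge|P|$. The same holds for the links.
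\end{proof}

\begin{proposition}\label{prop:chain_duality}
Let $\partial\X\to\X$ be a left fibration of layered $\infty$-categories such that $K(\X)$, $K(\partial\X)$ and all $K(\Lk(x))$ are finitely dominated. Assume the following.
\begin{enumerate}
\item[\rm(D1)] There is an equivalence $\fib(\lim_\X F\to\lim_{\partial\X}F)[d]\simeq\colim_\X F$ of $k$-linear functors of $F\in\Fun(\X,\Modk)$.
\item[\rm(D2)] If $x\in\X$ and $F\colon\X_{x/}\to\Modk$ is such that $F(\id_x)\to\lim_{\Lk(x)}F$ is an equivalence, then $\colim F=0$.
\end{enumerate}
Then $\Gamma(K(\X),K(\partial\X);-)[d]\simeq\colim_{I(\X)}$.
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma(K(\X),K(\partial\X);-)$. For a left fibration $u\colon\cU\to\X$, we also write $u$ for $I(\cU)\to I(\X)$. We first show that
\begin{equation}\label{eq:base_change}
u^\ast\pi_\ast\simeq\pi_\ast u^\ast\qquad\text{and}\qquad u_!\pi_\ast\simeq\pi_\ast u_!\,,
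\end{equation}
where $u_!$ and $\pi_\ast$ denote left and right Kan extension.

By Lemma \ref{lem:chains}.(3), $\pi_\ast G(y)$ is the limit of $G$ over $I(\X_{y/})$. As $u$ induces equivalences on undercategories, the first formula follows. The fiber $\pi^{-1}(y)\subset I(\X_{y/})$ consists of the chains starting at $\id_y$. Its inclusion has a right adjoint, which adds $\id_y$ as first vertex if it is missing. Hence $\pi_\ast G(y)\simeq\lim_{\pi^{-1}(y)}G$. The fiber is $I(\Lk(y))$ with a terminal object $y$ adjoined, so there is a fiber sequence
\[\lim\nolimits_{I(\Lk(y))}\fib(G\to G(y))\longrightarrow\pi_\ast G(y)\longrightarrow G(y)\,.\]
Limits over $\pi^{-1}(y)$ therefore commute with colimits. At $y$, the canonical map $u_!\pi_\ast\to\pi_\ast u_!$ interchanges such a limit with the colimit over $u^{-1}(y)$. This proves the second formula.

The first formula for $\partial\X\to\X$, together with (D1), gives
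\begin{equation}\label{eq:Gamma}
\Gamma(G)[d]\simeq\colim\nolimits_\X\pi_\ast G\,.
\end{equation}

For $\sigma\in I(\X)$, let $h_\sigma$ be the diagram which corepresents evaluation at $\sigma$, and let $x$ be the first vertex of $\sigma$. We claim that $\Gamma$ kills $G=\cof(h_x\to h_\sigma)$. Let $u\colon\cU=\X_{x/}\to\X$, and lift $\sigma$ to a chain $\tilde\sigma$ starting at the initial object $o=\id_x$. Then $G\simeq u_!G'$ for $G'=\cof(h_o\to h_{\tilde\sigma})$. We have $G'(o)=0$, and $G'(o\ast\tau)\simeq G'(\tau)$ for each chain $\tau$ in $\Lk(x)$, by the adjunction above. This says that $G'$ is right Kan extended from $I(\Lk(x))$. For $F=\pi_\ast G'$, we deduce
\[
F(o)\simeq\lim\nolimits_{I(\cU)}G'\simeq\lim\nolimits_{I(\Lk(x))}G'\simeq\lim\nolimits_{\Lk(x)}F\,,
\]
where the last step is \eqref{eq:base_change} for $\Lk(x)\subset\cU$. By \eqref{eq:Gamma}, \eqref{eq:base_change} and (D2), we get $\Gamma(G)[d]\simeq\colim_\X u_!F\simeq\colim_\cU F=0$. This proves the claim.

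The functor $\Gamma$ is $k$-linear and preserves colimits. By the claim and Lemma \ref{lem:chains}.(2), it factors through $\pi_!$. As $\pi^\ast$ is fully faithful, \eqref{eq:Gamma} yields
\[
\Gamma(G)[d]\simeq\Gamma(\pi^\ast\pi_!G)[d]\simeq\colim\nolimits_\X\pi_!G\simeq\colim\nolimits_{I(\X)}G\,.\qedhere
\]
\end{proof}

\subsection{Conically stratified homology manifolds}\label{subsec:conical}

\begin{definition}\label{def:conical}
A \emph{compact conical space with boundary} consists of a compact metrizable space $X$ of finite covering dimension, a stratification $X\to P$ by a finite poset, and a closed subset $\partial X$, such that:
\begin{enumerate}[(1)]
\item $\partial X$ has a stratum preserving open collar $\partial X\times[0,1)\hookrightarrow X$;
\item $X^\circ=X\setminus\partial X$ is conically stratified in the sense of \cite[Definition A.5.5]{HA}, and each of its strata has a basis of weakly contractible open subsets.
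\end{enumerate}
\end{definition}

We fix such a space. Each point $x\in X^\circ$ lies on the stratum $Z$ of a chart $Z\times\mathrm C(Y)$ with $Z$ weakly contractible. The space $Y$ is compact, since $X^\circ$ is locally compact. Let $W=\partial X\times(0,1)$, and put
\[
\X=\Exit(X^\circ)\,,\qquad\partial\X=\Exit(W)\,,\qquad K=K(\X)\,,\qquad\partial K=K(\partial\X)\,.
\]
The inclusion $W\subset X^\circ$ is stratified homotopy equivalent to $\partial X\subset X$. We write $\Cons_P(X)$ and $\Cons_P(\partial X)$ for the constructible $\Modk$-valued sheaves on $X^\circ$ and on $W$. As the dimension is finite, sheaves and hypersheaves agree.

\begin{recollection}\label{rec:exodromy}
Let $U\subset X^\circ$ be open.
\begin{enumerate}[(1)]
\item Constructible sheaves on $U$ with values in spaces or in $\Modk$ are equivalent to functors on $\Exit(U)$, compatibly with restriction and with stalks \cite{PT22}, \cite[Appendix A.9]{HA}. Global sections correspond to the limit.
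\item The functor $\Exit(U)\to\X$ is equivalent to a left fibration. If $U=Z\times\mathrm C(Y)$ is a chart at $x$ as above, then $x$ is initial in $\Exit(U)$. See \cite[Proposition A.7.9]{HA} and \cite[Section 3.1]{Vol24}. Consequently $\Exit(U)\simeq\X_{x/}$ and $\Exit(U\setminus Z)\simeq\Lk(x)$.
\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:space_finiteness}
The semi-simplicial spaces $K$, $\partial K$ and $K(\Lk(x))$ are finitely dominated.
\end{lemma}

\begin{proof}
Consider the compact subsets
\[
X\setminus\big(\partial X\times[0,\tfrac12)\big)\subset X^\circ\,,\qquad\partial X\times\{\tfrac12\}\subset W\,,\qquad\{z\}\times\{t\}\times Y\subset Z\times\mathbb R_{>0}\times Y\,.
\]
Each of these subsets $Q\subset U$ has a basis of open neighborhoods $U'$ with $\Exit(U')\simeq\Exit(U)$. The limit over $\Exit(U)$ is therefore the functor of sections over $Q$. The latter preserves filtered colimits by \cite[Corollary 7.3.4.12]{HTT}. Now apply Lemma \ref{lem:finiteness}.
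\end{proof}

Exhausting $X^\circ$ and $W$ by compact subsets along the collar, we find for constructible $F$ that
\begin{equation}\label{eq:compact_support}
\Gamma_c(X^\circ;F)\simeq\fib(\lim\nolimits_\X F\to\lim\nolimits_{\partial\X}F)\,,\qquad\Gamma_c(W;F)\simeq\lim\nolimits_{\partial\X}F[-1]\,.
\end{equation}
Extension by zero from $W$ to $X^\circ$ corresponds to the connecting map.

\begin{proposition}\label{prop:homology_manifold}
If $X$ is an oriented $k$-homology manifold of dimension $d$, then $(K,\partial K)$ is Poincar\'e of dimension $d$, and the orientation defines a fundamental class.
\end{proposition}

\begin{proof}
For $U\subset X^\circ$ open, the orientation gives a trace $\Gamma_c(U;k)[d]\to k$. For $F$ constructible on $U$, the map from $F$ to the constant sheaf on $\colim_{\Exit(U)}F$ then induces
\begin{equation}\label{eq:verdier}
\Gamma_c(U;F)[d]\longrightarrow\colim\nolimits_{\Exit(U)}F\,.
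\end{equation}
Its linear dual is the map $\Hom(F,k)\to\Hom(F,\omega_U[-d])$ induced by the orientation. Hence \eqref{eq:verdier} is an equivalence. With \eqref{eq:compact_support}, this gives (D1) for $\partial\X\to\X$ in dimension $d$, and for $\emptyset\to\partial\X$ in dimension $d-1$.

Let $F$ be as in (D2), and regard it as a sheaf on a chart $U=Z\times\mathrm C(Y)$. Let $p\colon U\to Z$ be the projection. The stalk of its proper direct image at $z\in Z$ is
\[
\Gamma_c(\{z\}\times\mathrm C(Y);F)\simeq\colim_{t\to\infty}\ \fib\Big(\Gamma(\{z\}\times\mathrm C_{\le t}(Y);F)\to\Gamma(\{z\}\times\{t\}\times Y;F)\Big)\,.
\]
As in Lemma \ref{lem:space_finiteness}, the two complexes of sections are $F(\id_x)$ and $\lim_{\Lk(x)}F$. The stalk thus vanishes, so $\Gamma_c(U;F)=0$. By \eqref{eq:verdier} we get $\colim F=0$. This proves (D2) for $\X$, and also for $\partial\X$, whose undercategories are among those of $\X$. By Proposition \ref{prop:chain_duality}, the pair is Poincar\'e.

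By \eqref{eq:compact_support}, the trace $H^d_c(X^\circ;k)\to k$ is a class in the finite dimensional space $H_d(|K|,|\partial K|;k)$. Its boundary is the trace of $W$, up to sign. The trace is non-zero on every non-empty open subset, so this class is a fundamental class.
\end{proof}

\subsection{The Calabi--Yau structure on \texorpdfstring{$\Cons_P(X)$}{Cons(X)}}\label{subsec:main}

Computing colimits as limits along right adjoints, Construction \ref{con:waldhausen} identifies $A(K)$ with $\Fl_P(X)$ as defined in \eqref{eq:flags}. Lemma \ref{lem:chains} identifies $B(K)$ with $\Cons_P(X)$. The same holds for the boundary. The left adjoint of \eqref{eq:boundary} is therefore
\begin{equation}\label{eq:the_functor}
\partial\!\Cons_P(X)\simeq A(K)\amalg_{A(\partial K)}B(\partial K)\longrightarrow B(K)\simeq\Cons_P(X)\,.
\end{equation}
Both sides are of finite type by Lemma \ref{lem:space_finiteness}, whether or not $X$ is a homology manifold.

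\begin{theorem}\label{thm:main}
If $X$ is an oriented $k$-homology manifold of dimension $d$, then \eqref{eq:the_functor} carries a relative left $d$-Calabi--Yau structure, which depends only on $\partial\X\to\X$ and the fundamental class. For each conservative functor $\X\to[n]$, it is induced by a cubical left $d$-Calabi--Yau structure on the $(n+1)$-cube $[\C_\ast(\partial K)\to\C_\ast(K)]$.
\end{theorem}

\begin{proof}
A conservative functor $\X\to[n]$ induces a map $K\to\Delta^n$. Combine Proposition \ref{prop:homology_manifold} with Theorem \ref{thm:semisimplicial}.
\end{proof}

\begin{remark}\label{rem:cofiber}
If $\partial X=\emptyset$, the cofiber of \eqref{eq:the_functor} is $\colim_{J(K)}\Modk\simeq\Loc(X)$. By the definition of $\eta$, our class maps to the image of the fundamental class under $C_\ast(X;k)\to\HH^{S^1}(\Loc(X))$. It thus lifts the usual Calabi--Yau structure on local systems.
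\end{remark}

\begin{corollary}\label{cor:coarsening}
In the situation of Theorem \ref{thm:main}, let $P\to Q$ be a map of finite posets. Then the composite of \eqref{eq:the_functor} with the left adjoint $\lambda$ of $\Cons_Q(X)\subset\Cons_P(X)$ is relative left $d$-Calabi--Yau.
\end{corollary}

\begin{proof}
The $Q$-constructible sheaves are the functors on a localization of $\X$ \cite{HPT24}. Thus $\lambda$ lies in $\Lin$ and $\lambda\lambda^R\simeq\id$. Induction along $\lambda$ therefore preserves the identity bimodule. It follows that $\Cons_Q(X)$ is smooth, and that both conditions of Recollection \ref{rec:CY} pass to the composite.
\end{proof}

\subsection{Necessity of the hypotheses}\label{subsec:converse}

If the strata of $X^\circ$ are topological manifolds, we can choose charts of the form $\mathbb R^i\times\mathrm C(Y)$. On such a chart, $\omega_{X^\circ}$ is the pullback of $\omega_{\mathrm C(Y)}[i]$, and its stalk at the origin is $\widetilde C_\ast(Y;k)[i+1]$. Hence $\omega_{X^\circ}$ is constructible. Its stalks are perfect by Lemma \ref{lem:space_finiteness}.

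\begin{theorem}\label{thm:converse}
Suppose that the strata of $X^\circ$ are topological manifolds. Then conditions (a) and (b) of Theorem \ref{intro:2} are equivalent. If $\partial X=\emptyset$, they are equivalent to (c).
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (a) implies (b). The flag of a constant sheaf is zero, so (b) implies (c) if $\partial X=\emptyset$.

Conversely, let $f$ be a relative left $d$-Calabi--Yau functor as in (b) or (c), and let $i\colon\partial\X\to\X$. In both cases $ff^R(k)\simeq i_!k$. For (c) both sides are zero. For (b) this follows from Recollection \ref{rec:bimodules}.(3), since $N(A(K))$ and $N(A(\partial K))$ kill $k$. By \eqref{eq:CY_sequence}, we get
\[\id^!(k)[d]\simeq\cof(i_!k\to k)\,.\]
By \eqref{eq:compact_support}, the right hand side corepresents $\Gamma_c(X^\circ;-)$ on $\Cons_P(X)$.

We now compute what the left hand side corepresents. Let $p\colon\X\to\ast$. Precomposition with $p^\ast$ is left adjoint to precomposition with $p_!=\colim_\X$. Hence
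\[
\Hom(\id^!(k),F)\simeq\Hom(\id^!,F\otimes p_!(-))\simeq\on{Tr}(F\otimes p_!(-))\simeq p_!F\,.
\]
We conclude that $\Gamma_c(X^\circ;F)\simeq\colim_\X F[-d]$, naturally in $F\in\Cons_P(X)$. Taking linear duals gives $\Hom(F,\omega_{X^\circ})\simeq\Hom(F,k[d])$. As both sheaves are constructible, the Yoneda lemma gives $\omega_{X^\circ}\simeq k[d]$.
\end{proof}

Proposition \ref{prop:chain_duality} and Theorem \ref{thm:semisimplicial} apply to abstract layered $\infty$-categories. The next example shows that there (D1) alone is not enough, even if one allows a different boundary.

\begin{example}\label{ex:counter}
Let $\X$ be the poset with elements $x,x',y,y',z,z'$ generated by
\[
x,x'<z,z'\qquad\text{and}\qquad x<y,y'<z\,.
\]
The subposet $\{x,x',z,z'\}$ is the exit path category of a circle with two marked points. It has exactly one element below and one element above each of $y$ and $y'$. Restriction to it thus preserves limits and colimits of diagrams, so $\X$ satisfies (D1) with $d=1$ and $\partial\X=\emptyset$. We claim that there is no relative left Calabi--Yau functor $f\colon\A\to\Fun(\X,\Modk)$, of any dimension $m$, with $f^R(k)=0$.

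In Notation \ref{not:E}, we have $\Hom(h_y,\id^!(h_y))\simeq\Hom(E_{yy},\id^\vee)\simeq\Hom(\id,E_{yy})$. By the bar resolution, this is the complex of simplicial cochains on those chains $\tau$ with $\min\tau\le y\le\max\tau$:
\[
k\{y\}\longrightarrow k\{xy,\,yz,\,xz\}\longrightarrow k\{xyz,\,xy'z\}\,.
\]
The first differential is non-zero. The second sends $xy$ to $xyz$ and $xz$ to $-xyz-xy'z$, so it is surjective. The complex is therefore acyclic, and every transformation $\theta\colon\id\to\id^![m]$ vanishes on $h_y$. By naturality, $\theta_k$ kills the non-zero map $h_y\to k$, so it is not an equivalence. But if $f$ existed, \eqref{eq:CY_sequence} would give a transformation $\theta$ for which $\theta_k$ is an equivalence.
\end{example}

\section{Lagrangian structures on the moduli stacks}\label{sec:moduli}

In this section $k$ has characteristic zero. We pass from Theorem \ref{thm:main} to moduli stacks, and then show that the converse can be detected on the stacks themselves.

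\begin{recollection}\label{rec:moduli}
We use the following results.
\begin{enumerate}[(1)]
\item For $\A\in\Lin$ of finite type, the moduli of objects $\M_\A$ is a locally geometric derived stack, locally of finite presentation, with tangent complex $\Hom(E,E)[1]$ at a point $E$. The functor $\M$ sends colimits to limits \cite{TV07}.
\item A relative left $d$-Calabi--Yau structure on $\A\to\B$ induces a $(2-d)$-shifted Lagrangian structure on $\M_\B\to\M_\A$ \cite[Theorem 5.5]{BD21}. The source of such a morphism is $(2-d)$-shifted Poisson \cite[Theorem 4.22]{MS18}.
\item Consider a conical stratification by a finite poset, with locally weakly contractible strata, whose exit path $\infty$-category and links are compact in $\on{Cat}_\infty$. For every finite coarsening $Q$, the $\infty$-category $\Cons_Q(X)$ is of finite type. Its moduli of objects is the stack $\mathbf{Cons}_Q(X)$ of constructible sheaves with perfect stalks, in which ${}^{\mathfrak p}\mathbf{Perv}_Q(X)$ is open \cite{HPT26}; see also \cite[Section 4.2]{CL26}.
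\end{enumerate}
\end{recollection}

By Lemmas \ref{lem:chains} and \ref{lem:space_finiteness}, part (3) applies to the interior and the collar of every compact conical space with boundary. By part (1), $\M_{A(K)}$ is the stack $\mathbf{Fl}_P(X)$ of semi-simplicial maps $K\to S_\bullet(\mathbf{Perf})$.

\begin{corollary}\label{cor:lagrangian}
Let $(X,P)$ be a compact conical space with boundary which is an oriented $k$-homology manifold of dimension $d$. For every map of finite posets $P\to Q$ and every $\mathfrak p\colon Q\to\mathbb Z$, the morphisms from $\mathbf{Cons}_Q(X)$ and from ${}^{\mathfrak p}\mathbf{Perv}_Q(X)$ to
\[\mathbf{Fl}_P(X)\times_{\mathbf{Fl}_P(\partial X)}\mathbf{Cons}_P(\partial X)\]
are $(2-d)$-shifted Lagrangian. In particular, both sources are $(2-d)$-shifted Poisson.
\end{corollary}

\begin{proof}
Apply Recollection \ref{rec:moduli} to Corollary \ref{cor:coarsening}. Lagrangian structures restrict to open substacks of the source.
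\end{proof}

The following completes the proof of Theorem \ref{intro:2}.

\begin{proposition}\label{prop:converse_stacks}
Let $(X,P)$ be a compact conical space with $\partial X=\emptyset$ whose strata are topological manifolds. If $g\colon\mathbf{Cons}_P(X)\to\mathbf{Fl}_P(X)$ admits a $(2-d)$-shifted Lagrangian structure, then $\omega_X\simeq k[d]$.
\end{proposition}

\begin{proof}
A Lagrangian structure gives an equivalence $\mathbb T_g\simeq\mathbb L_{\mathbf{Cons}_P(X)}[2-d]$. Put $F=k[d]\oplus\omega_X$, and take fibers at the point $E=k\oplus F$. On cohomology we obtain an isomorphism of finite dimensional representations of $k^\times\times\on{Aut}(F)$.

We take generalized eigenspaces of the element $2\in k^\times$ for the eigenvalue $2$. Since the flag of $k$ is zero, this element acts trivially on the cohomology of the tangent complex of $\mathbf{Fl}_P(X)$ at $g(E)$. The eigenspace in $H^{d-1}(\mathbb T_g)$ therefore agrees with that in $\on{Ext}^d(E,E)$, which is $\on{Ext}^d(F,k)$. The eigenspace in $H^1(\mathbb L_{\mathbf{Cons}_P(X)})=\on{Ext}^0(E,E)^\ast$ is $\on{Ext}^0(k,F)^\ast$, which is $\on{Ext}^0(F,\omega_X)$ by Verdier duality. We obtain an $\on{Aut}(F)$-equivariant isomorphism
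\[
\on{Ext}^0(F,k[d])\cong\on{Ext}^0(F,\omega_X)\,.
\]
The finite dimensional algebra $R=\on{Ext}^0(F,F)$ is spanned by its units, since $k$ is infinite. The isomorphism is thus $R$-linear. The functor $\on{Ext}^0(F,-)$ from the homotopy category to right $R$-modules is fully faithful on direct summands of $F$. Hence $k[d]\simeq\omega_X$.
\end{proof}

\end{document}
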